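# The Clausius–Mossotti formula to all orders, without mixing or separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duerinckx and Gloria proved the first-order Clausius–Mossotti formula for general stationary ergodic point processes, with error $\lambda_2|\log\lambda_2|$. We prove the expansion to every order $k$, with an optimal error $\varepsilon^{k+1}|\log\varepsilon|^k$. No mixing is assumed and inclusions may overlap. Their theorem is the case $k=1$. We also show that the logarithm at first order comes entirely from one explicit dipole term. For scalar phases this term is trace-free, so the logarithm disappears whenever the effective medium is isotropic.

## 1. Setting and results

### 1.1 Setting

Let $d\ge2$, let $B_r(x)$ denote open balls, and put $B_r=B_r(0)$, $B=B_1$. Let $A_1$ be a constant matrix and $A_2$ a random matrix field. Both are bounded and uniformly elliptic with deterministic constants, and need not be symmetric. Let $\mathcal P$ be a simple point process such that $(\mathcal P,A_2)$ is stationary. Fix a measurable shape $\omega\subset B$ and set
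$$V_X=\mathbf 1_{X+\omega}(A_2-A_1),\qquad A=A_1+V_{\mathcal P}.$$
Let $\bar A$ be the homogenized matrix of $A$. It is deterministic in the ergodic case, and otherwise depends on the ergodic component. Let $\varphi=\mathbb P[0\in\mathcal P+\omega]$.

We normalize $A_1+A_1^T=2I$. The model of [1] reduces to this by a linear change of variables, which changes lengths and the intensities below by bounded factors.

Fix $\ell\ge1$ such that either $\ell=1$, which is always allowed, or distinct points of $\mathcal P$ are almost surely at distance at least $\ell$. Define
$$\lambda_j=\sup_{z_1,\dots,z_j}\ \ell^{-dj}\,\mathbb E\sum_{\substack{x_1,\dots,x_j\in\mathcal P\\ \text{distinct}}}\ \prod_{i=1}^j\mathbf 1_{z_i+[0,\ell)^d}(x_i).$$
Thus $\lambda_1=\lambda$ is the intensity. If $\ell$ is the larger of $1$ and the minimal distance, our $\lambda_2$ is at most a constant times that of [1].

Constants in $\lesssim$ and $O(\cdot)$ depend only on $d$, the ellipticity bounds, and the order $k$.

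### 1.2 Best previously known results

This account is from memory, as I could not consult the literature.

* **General processes.** Duerinckx and Gloria [1] prove $|\bar A-A_1-\varphi\widehat A_2|\lesssim\lambda_2|\log\lambda_2|$, where $\widehat A_2$ is the single-inclusion correction.
* **Special dilutions.** Expansions to all orders are known for Bernoulli deletion from a fixed process [2], for Poisson processes [3], and for dilations of a hardcore process (Pertinand).
* **Higher orders for general dilutions.** The strongest results I know are in [4], for the analogous Stokes problem. When $\lambda_j\lesssim\lambda^j$, they give the remainder $\lambda^{k+1}|\log\lambda|^k$. Beyond first order, this requires uniformly separated particles and an algebraic rate of mixing or of finite-volume convergence. Without a rate, the higher-order bounds are powers of $\ell^{-d}$, which need not be small at low density. That work also shows that the second coefficient can contain a logarithm, and does not under isotropy and decorrelation assumptions.
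* **Second order.** Further results under separation assumptions are in [5, 6]. The formal expansions go back to [7, 8].

I know of no later work that removes these hypotheses.

### 1.3 New results

For finite $X$, define the polarizability matrix $F(X)$ by
$$F(X)e=\int V_X(e+\nabla\psi),\qquad \nabla\cdot(A_1+V_X)(e+\nabla\psi)=0,\quad\nabla\psi\in L^2(\mathbb R^d).$$
Put $M_x=F(\{x\})$ and $X_N=\mathcal P\cap B_N$, and define
$$U(S)=\sum_{Z\subset S}(-1)^{\#(S\setminus Z)}F(Z),\qquad b_{j,N}=\frac1{|B_N|}\,\mathbb E\sum_{S\subset X_N,\ \#S=j}U(S).$$
The coefficient $b_{j,N}$ involves only problems with at most $j$ inclusions. If $A_2$ is independent of $\mathcal P$, it is linear in the $j$-point density. Finally, define the Clausius–Mossotti function
$$\mathcal C(\bar A)=(\bar A-A_1)\big(I+\tfrac1d(\bar A-A_1)\big)^{-1}.$$

**Theorem 1 (all orders).** *Let $k\ge1$ and suppose $\varepsilon:=\max_{1\le j\le 2k}\lambda_j^{1/j}\in(0,\frac12]$. Then $b_j=\lim_{N\to\infty}b_{j,N}$ exists for $j\le k$, and*
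$$\Big|\mathbb E\,\mathcal C(\bar A)-\sum_{j=1}^kb_j\Big|\lesssim\varepsilon^{k+1}|\log\varepsilon|^k .$$

In the ergodic case, for small $\varepsilon$, this determines $\bar A=A_1+(I-\mathcal C/d)^{-1}\mathcal C$ to the same accuracy. For $k=1$ we have $\varepsilon^2\simeq\lambda_2$ and recover [1]. When $\lambda_j\lesssim\lambda^j$, we obtain the same order of remainder as [4], with neither mixing nor separation. For other scalings of the $\lambda_j$, the bounds of [4] can be smaller under their additional hypotheses.

**Theorem 2 (optimality).** *Let $\omega=B$, $A_1=I$, $A_2=\beta I$ with $\beta\ne1$, and $k\ge1$. There are $c>0$ and stationary ergodic processes with arbitrarily small $\varepsilon\simeq\lambda$ for which the error in Theorem 1 is at least $c\,\varepsilon^{k+1}|\log\varepsilon|^k$.*

Let $\Gamma$ be the Fourier multiplier with symbol $\xi\otimes\xi/|\xi|^2$. Then
$$\Gamma=\tfrac1dI+\mathrm{p.v.}\,K*,\qquad K(z)=\frac{I-d\,z\otimes z/|z|^2}{d|B|\,|z|^d}.$$
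Set $\tilde K=|B|^{-2}\,\mathbf 1_B*\mathrm{p.v.}K*\mathbf 1_B$. This kernel is bounded and trace-free, vanishes at $0$, and equals $K$ for $|z|\ge2$.

**Theorem 3 (first order without logarithm).** *Assume only $\lambda_2<\infty$. Then*
$$\mathcal D=\lim_{N\to\infty}\frac1{|B_N|}\mathbb E\sum_{x,y\in X_N}M_x\tilde K(x-y)M_y$$
*exists, and*
$$|\mathbb E\,\mathcal C(\bar A)-b_1+\mathcal D|\lesssim\lambda_2\ell^{-1}.$$
*If $\omega=B$ and $A_2$ is a deterministic constant, the bound improves to $\lambda_2\ell^{-d}$.*

**Corollary 4.** *In the setting of [1],*
$$|\mathbb E\bar A-A_1-\varphi\widehat A_2+\mathcal D|\lesssim\lambda_2 .$$
*For unit balls with scalar phases $\alpha,\beta$ and any stationary ergodic process,*
$$\Big|\frac{\operatorname{tr}\bar A}d-\alpha-\varphi\frac{\alpha d(\beta-\alpha)}{\beta+(d-1)\alpha}\Big|\lesssim\lambda_2 .$$
*If moreover $\bar A=\bar aI$, for instance if the law of $\mathcal P$ has cubic symmetry, then*
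$$\Big|\frac{\bar a-\alpha}{\bar a+(d-1)\alpha}-\varphi\frac{\beta-\alpha}{\beta+(d-1)\alpha}\Big|\lesssim\lambda_2\ell^{-d}.$$

**Method and credit.** Using a large spherical sample is Maxwell's idea. The method of reflections and tree bounds are classical. Smearing particles in order to apply Calderón–Zygmund theory appears in [5], and Bernoulli thinning in [2]. The main new step is to show that the polarizability of a thinned configuration is close to *some* polynomial in the thinning parameter. A Campanato-type iteration then identifies the polynomial, so no diagrams need to be renormalized.

## 2. Tools

Throughout, $e,e'$ are unit vectors, $\langle\cdot,\cdot\rangle$ is the integral pairing, $\|\cdot\|$ is the $L^2$ operator norm, and $\mathcal B(X)=X+B$.

The operator $\Gamma$ is the orthogonal projection of $L^2$ onto gradients. By the Calderón–Zygmund theorem it is bounded on $L^q$ for $1<q<\infty$. Its kernel $K$ is even and harmonic away from $0$. We have $\Gamma(\mathbf 1_Be)=e/d$ in $B$, and
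$$\|\mathbf 1_{B_1(x)}\Gamma\mathbf 1_{B_1(y)}\|\lesssim(1+|x-y|)^{-d}.\tag{2.1}$$

### 2.1 Scattering operators

Let $X$ be finite. Since $\Gamma A_1\Gamma=\Gamma$, the equation $(1+\Gamma V_X)u=f$ says that $u-f$ is a gradient satisfying
$$\Gamma(A_1+V_X)(u-f)=-\Gamma V_Xf.$$
By Lax–Milgram, $\|(1+\Gamma V_X)^{-1}\|\lesssim1$, and likewise for the transposed coefficients. Define
$$T_X=V_X(1+\Gamma V_X)^{-1}=(1+V_X\Gamma)^{-1}V_X .$$
Then $\|T_X\|\lesssim1$ and $T_X=\mathbf 1_{\mathcal B(X)}T_X\mathbf 1_{\mathcal B(X)}$, so $T_X$ acts on $L^2_{\rm loc}$. Its adjoint is the corresponding operator for the transposed coefficients. Put
$$u_X=e-\Gamma T_Xe,\qquad u_X^*=e'-\Gamma T_X^*e'.$$
Then $u_X=e+\nabla\psi$, $V_Xu_X=T_Xe$, and $e'\cdot F(X)e=\langle e',T_Xe\rangle$. In particular,
$$|F(X)|\lesssim|\mathcal B(X)|\lesssim\#X.\tag{2.2}$$

**Lemma 5 (deleting inclusions).** *For $Z\subset X$,*
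$$|e'\cdot(F(X)-F(Z))e|\lesssim\int_{\mathcal B(X\setminus Z)}\big(|u_Z|^2+|u_Z^*|^2\big).$$

*Proof.* The definitions give
$$e'\cdot(F(X)-F(Z))e=\langle u_X^*,(V_X-V_Z)u_Z\rangle,$$
$$(1+\Gamma V_X^T)(u_X^*-u_Z^*)=-\Gamma(V_X-V_Z)^Tu_Z^*.$$
The second identity yields $\|u_X^*-u_Z^*\|_2\lesssim\|u_Z^*\|_{L^2(\mathcal B(X\setminus Z))}$. Insert this in the first. ∎

**Lemma 6 (Maxwell's limit).** *We have $F(X_N)/|B_N|\to\mathcal C(\bar A)$ almost surely and boundedly.*

*Proof.* We use the following standard facts [9, 10].

* Almost surely, $A(N\cdot)$ H-converges locally to $\bar A$. The non-ergodic case follows by ergodic decomposition.
* H-convergence is compact and local.
* If $a_N$ H-converges to $a$, and gradients $u_N\rightharpoonup u$ satisfy $\nabla\cdot a_Nu_N=0$, then $a_Nu_N\rightharpoonup au$ locally.

By the first two facts, $a_N=A_1+V_{X_N}(N\cdot)$ H-converges to $a=A_1+\mathbf 1_B(\bar A-A_1)$. The fields $u_N=u_{X_N}(N\cdot)$ have $u_N-e$ bounded in $L^2(\mathbb R^d)$. By the third fact, every weak limit solves the single-ball problem for $a$. Its unique solution equals $(I+\frac1d(\bar A-A_1))^{-1}e$ in $B$. Hence
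$$N^{-d}F(X_N)e=\int_{B_2}(a_N-A_1)u_N\longrightarrow|B|\,\mathcal C(\bar A)e.$$
Boundedness follows from (2.2). ∎

### 2.2 Smearing

Suppose $X$ is partitioned into sets $X^{(i)}$ with $\mathcal B(X^{(i)})\subset D_i$, where the $D_i$ are disjoint open sets. Put
$$G=\Gamma-\sum_i\mathbf 1_{D_i}\Gamma\mathbf 1_{D_i}.$$
This operator is self-adjoint, and $\|G\|_{L^q\to L^q}\le2\|\Gamma\|_{L^q\to L^q}$ for any choice of the $D_i$.

If $\tau=T_Xf$, then $\tau=V_X(f-\Gamma\tau)$. Restricting to $D_i$ gives $(1+V_{X^{(i)}}\Gamma)(\mathbf 1_{D_i}\tau)=V_{X^{(i)}}(f-G\tau)$. Therefore
$$T_X=\sum_iT_{X^{(i)}}(1-GT_X).\tag{2.3}$$

Let $\sigma_h$ denote convolution with $\mathbf 1_{B_h}/|B_h|$.

**Lemma 7.** *Suppose $\operatorname{dist}(\mathcal B(X^{(i)}),D_i^c)>h_i>0$. Put $H=\sum_i\sigma_{h_i}T_{X^{(i)}}\sigma_{h_i}$ and $v=e-GT_Xe$. Then*
$$v=e-GHv,\qquad e'\cdot F(X)e=\langle e',Hv\rangle .$$
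*Moreover $u_X=v-\Gamma T_{X^{(i)}}v$ in $D_i$, and $u_X=v$ outside $\bigcup_iD_i$.*

*Proof.* By (2.3), $\tau_i:=\mathbf 1_{D_i}T_Xe=T_{X^{(i)}}v$. This gives the formulas for $u_X$.

The field $v$ is harmonic in $D_i$, so $\sigma_{h_i}v=v$ on $\mathcal B(X^{(i)})$. Thus $Hv=\sum_i\sigma_{h_i}\tau_i$. For $z\notin D_i$, the kernel $K(z-\cdot)$ is harmonic in $D_i$, so $G\sigma_{h_i}\tau_i=G\tau_i$. Finally, averaging preserves integrals. ∎

Say that $H$ is *dominated by* a bounded, compactly supported function $m$ if
$$|\langle f',Hf\rangle|\le\iint\kappa(z,z')|f'(z)||f(z')|\,dz\,dz'$$
for some symmetric $\kappa\ge0$ with $\int\kappa(z,z')\,dz'\le m(z)$. Then $H^*$ is also dominated by $m$, and
$$\|Hf\|_c\le\|m\|_q\|f\|_a\qquad\text{whenever }\tfrac1c=\tfrac1q+\tfrac1a\le1.\tag{2.4}$$
For $q=1$ this is immediate. For $q>1$, the exponents $s=a/q'$ and $s'=c'/q'$ are conjugate. Two applications of Hölder's inequality bound the double integral by
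$$\|f\|_{L^s(m\,dz)}\|f'\|_{L^{s'}(m\,dz)}\le\|m\|_q\|f\|_a\|f'\|_{c'}.$$

**Lemma 8.** *Let $k\ge2$. There is $\theta=\theta(d,k)>0$ with the following property. If $H$ is dominated by $m\le\theta$, then $v=e-GHv$ has a unique solution $v_H\in e+L^2$, and*
$$\|v_H-e\|_q\lesssim\|m\|_q\qquad(q=2,\ k+1),\tag{2.5}$$
$$\Phi(H):=\langle e',Hv_H\rangle=\sum_{n=0}^{k-1}(-1)^n\langle e',(HG)^nHe\rangle+O\Big(\int m^{k+1}\Big).\tag{2.6}$$
*If $\bar H$ is another such operator and $v_H^*\in e'+L^2$ solves $v_H^*=e'-GH^*v_H^*$, then*
$$\Phi(H)-\Phi(\bar H)=\langle v_H^*,(H-\bar H)v_{\bar H}\rangle.\tag{2.7}$$

*Proof.* Choose $\theta$ so that $GH$ and $HG$ have norm at most $\frac12$ on $L^2$ and on $L^{k+1}$. The Neumann series gives existence, uniqueness and (2.5).

Consider $(HG)^nHe$ with $n\ge k$. First, $\|He\|_{k+1}\le\|m\|_{k+1}$. The next $n-k$ factors $HG$ each have norm at most $\frac12$ on $L^{k+1}$. The last $k$ factors map $L^{(k+1)/i}$ to $L^{(k+1)/(i+1)}$ for $i=1,\dots,k$, each with norm $\lesssim\|m\|_{k+1}$. Hence $\|(HG)^nHe\|_1\lesssim2^{k-n}\int m^{k+1}$, which proves (2.6).

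Substituting the equations for $v_H^*$ and $v_{\bar H}$ shows that the right side of (2.7) equals $\langle H^*v_H^*,e\rangle-\Phi(\bar H)$. The case $\bar H=H$ identifies the first term as $\Phi(H)$. ∎

### 2.3 A counting rule

For $r\ge2$ put
$$g(z)=g_r(z)=(1+|z|)^{-d}\mathbf 1_{|z|\le2dr}.$$
Fix a tree on $j$ labelled vertices, with a weight function on each edge. Sum the product of the weights over $j$-tuples of distinct points of $\mathcal P$, with the root in $B_N$, where $N\ge\ell$. **The expectation is $\lesssim\lambda_jN^d$ times the product of the following edge costs.**

| Edge weight | Cost |
|---|---|
| $(1+\lvert x-y\rvert)^{-s}$, $s\in\{d+1,2d\}$ | $\ell^{d-s}$ |
| $g_r(x-y)$ | $\log r$ |
| $\mathbf 1_{\lvert x-y\rvert\le4h}$, $h\ge\ell$ | $h^d$ |

To see this, tile space by the cubes $\ell(a+[0,1)^d)$, $a\in\mathbb Z^d$. Distinct points in cubes $a,a'$ satisfy $1+|x-y|\gtrsim\ell(1+|a-a'|)$. The expected number of tuples in prescribed cubes is at most $\lambda_j\ell^{dj}$. Now sum over the cubes, starting from the leaves.

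## 3. Proof of Theorem 3 and Corollary 4

For finite $X$ let $\Sigma_s=\sum_{x\ne y\in X}(1+|x-y|)^{-s}$. We first prove
$$\Big|F(X)-\sum_{x\in X}M_x+\sum_{x,y\in X}M_x\tilde K(x-y)M_y\Big|\lesssim\Sigma_{d+1},\tag{3.1}$$
with $\Sigma_{2d}$ on the right if $\omega=B$ and $A_2$ is constant. We may assume $\#X\ge2$.

**Isolated points.** Let $\rho_x=\operatorname{dist}(x,X\setminus\{x\})$ and $Y=\{x\in X:\rho_x\ge L\}$, with a constant $L\ge8$. Apply Lemma 7 to $Y$, partitioned into singletons, with $D_x=B_{\rho_x/2}(x)$ and $h_x=\rho_x/4$. We have
$$|\langle f',Hf\rangle|\lesssim\sum_{x\in Y}\rho_x^{-2d}\int_{D_x}|f'|\int_{D_x}|f|.$$
So $H$ is dominated by $m=c\sum_{x\in Y}\rho_x^{-d}\mathbf 1_{D_x}$, with $c$ independent of $L$. Fix $L$ so that Lemma 8 applies with $k=2$. With $n_0=\sum_{z\in X\setminus Y}\mathbf 1_{B_1(z)}$, we have
$$\#(X\setminus Y)+\int n_0^2+\int m^3\lesssim\Sigma_{2d}.\tag{3.2}$$

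The set $\mathcal B(X\setminus Y)$ is disjoint from every $D_x$, so $u_Y=v$ there. Also $|v|^2\lesssim1+|v-e|^3$. The same holds for the adjoint fields. Lemmas 5 and 8 therefore give
$$e'\cdot F(X)e=\sum_{x\in X}e'\cdot M_xe-\langle e',HGHe\rangle+O\Big(\#(X\setminus Y)+\int m^3\Big).\tag{3.3}$$

By the mean-value property,
$$\langle e',HGHe\rangle=\sum_{x\ne y\in Y}\langle T_{\{x\}}^*e',\Gamma T_{\{y\}}e\rangle .$$
Each summand equals $e'\cdot M_xK(x-y)M_ye+O(|x-y|^{-d-1})$. For homogeneous balls, $T_{\{x\}}^*e'$ and $T_{\{y\}}e$ are constant on their balls, so this last error vanishes.

**The remaining pairs.** By the definition of $\tilde K$ and the $L^2$ bound for $\Gamma-I/d$, pairs with both points in $X\setminus Y$ contribute $O(\int n_0^2)$ to the double sum in (3.1).

For mixed pairs, put $\nu=\sum_{y\in Y}|D_y|^{-1}\mathbf 1_{D_y}M_ye$, so that $|\nu|\lesssim m$. For $z\in X\setminus Y$, the sum $\sum_{y\in Y}K(z-y)M_ye$ is the average of $\Gamma\nu$ over $B_1(z)$. Since $n_0$ is integer-valued, these pairs contribute at most a constant times
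$$\int n_0|\Gamma\nu|\le\int n_0^{3/2}+\int|\Gamma\nu|^3\lesssim\int n_0^2+\int m^3.$$
Pairs in the opposite order are handled by transposition. Together with (3.2), this proves (3.1).

**Existence of $\mathcal D$.** The stationary field $\mathsf M=|B|^{-1}\sum_{x\in\mathcal P}M_x\mathbf 1_{B_1(x)}$ has finite second moment. Its version with the sum restricted to $X_N$ differs from $\mathbf 1_{B_N}\mathsf M$ by a field whose expected squared $L^2$ norm is $o(N^d)$.

Let $\mathsf k(\xi)=\xi\otimes\xi/|\xi|^2-I/d$. By Plancherel's theorem, each entry of the expression defining $\mathcal D$ is, up to $o(1)$, a finite sum of terms
$$\int(\chi_N*\mathsf k_{ab})\,d\mu,\qquad \chi_N=(2\pi)^{-d}|B_N|^{-1}\big|\widehat{\mathbf 1_{B_N}}\big|^2,$$
where $\mu$ is the finite cross-spectral measure of two entries of $\mathsf M$. The $\chi_N$ form a radial approximate identity. Thus $\chi_N*\mathsf k$ is bounded, vanishes at $0$, and converges to $\mathsf k$ elsewhere. Dominated convergence gives the limit.

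In particular, if $M_x=M$ is deterministic and $\mu_0$ is the spectral measure of $|B|^{-1}\sum_x\mathbf 1_{B_1(x)}$, then
$$\mathcal D=M\Big(\int_{\xi\ne0}\Big(\frac{\xi\otimes\xi}{|\xi|^2}-\frac Id\Big)d\mu_0(\xi)\Big)M.\tag{3.4}$$

**Conclusion.** By stationarity, $b_{1,N}$ does not depend on $N$. Apply (3.1) to $X_N$, take expectations with the counting rule, and use Lemma 6. This proves Theorem 3. ∎

**Proof of Corollary 4.** The counting rule gives $\limsup_N N^{-2d}\,\mathbb E(\#X_N)^2\lesssim\lambda_2$. Hence $\lambda^2\lesssim\lambda_2$ and, by (2.2) and Lemma 6, $\mathbb E|\mathcal C(\bar A)|^2\lesssim\lambda_2$. The definition of $\mathcal C$ gives
$$|\bar A-A_1-\mathcal C(\bar A)|\lesssim|\mathcal C(\bar A)|^2.$$

In the setting of [1], $b_1=\lambda|\omega|\widehat A_2$. If $n$ is the number of inclusions covering $0$, then
$$0\le\lambda|\omega|-\varphi\le\mathbb E[n(n-1)]\lesssim\lambda_2\ell^{-d},$$
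because this expectation vanishes for $\ell>2$. The first claim follows from Theorem 3.

For scalar phases, divide by $\alpha$. Then $M=d|B|\frac{\beta-\alpha}{\beta+(d-1)\alpha}I$, so $\operatorname{tr}\mathcal D=0$ by (3.4). Taking traces in the first claim and in Theorem 3 gives the other two. ∎

**Theorem 1 for $k=1$.** Since $|\langle e',HGHe\rangle|\lesssim\int m^2$, (3.3) also gives
$$\Big|F(X)-\sum_xM_x\Big|\lesssim\sum_x(1+\rho_x)^{-d}\le r^{-d}\#X+\sum_{x\ne y}g_r(x-y).$$
Take $X=X_N$ and $r=1/\varepsilon$, and use the counting rule and Lemma 6. ∎

## 4. Thinning gives an approximate polynomial

From now on $k\ge2$. Let $X^p$ be obtained from $X$ by keeping each point independently with probability $p$. Write $\mathbb E_p$ for expectation over this thinning alone. Put
$$\Psi_N(p)=|B_N|^{-1}\,\mathbb E\,\mathbb E_pF(X_N^p),\qquad\eta(\varepsilon)=\varepsilon^{k+1}|\log\varepsilon|^k.$$

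**Proposition 9.** *Under the assumptions of Theorem 1, for every $N\ge\ell$ there is a matrix polynomial $P$ of degree at most $k$ with $\sup_{[0,1]}|\Psi_N-P|\lesssim\eta(\varepsilon)$.*

*Proof.* We will fix a small constant $\delta$ and then a large constant $L\ge8$. By (2.2), $P=0$ works when $\varepsilon$ is bounded below, so we may assume that $\varepsilon$ is small. Set
$$h=\varepsilon^{-3(k+1)},\qquad r=\varepsilon^{-4(k+1)},\qquad g=g_r .$$
If $\ell>1$, separation gives $\varepsilon\lesssim\ell^{-d}$. Thus we may assume $h\ge\max(L,\ell)$ and $r\ge20h$.

In Steps 1–6 we fix $X=X_N$ and the realization of $A_2$.

### Step 1. The good configuration

For a finite set $S$, let $W(S)$ be the maximum of $\prod_{\{x,y\}\in\mathsf t}g(x-y)$ over spanning trees $\mathsf t$ of $S$, with $W=1$ on singletons. Put
$$w_j^X(x)=\sum_{x\in S\subset X,\ \#S=j}W(S).$$

The *clusters* of a configuration are its connected components when points at distance at most $L$ are joined. Call $x\in X$ *bad* if its cluster has more than $k$ points, or if
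$$s(x):=\sum_{y\in X,\ |x-y|>L}g(x-y)>\delta.$$
We require $L^{-d}\le\delta/(2k)$. Then, with a constant depending on $\delta$ and $L$,
$$(1+s(x))^2\lesssim w_{k+1}^X(x)\qquad\text{for bad }x.\tag{4.1}$$
Indeed, if $s(x)>\delta$, each term of $s(x)$ is at most $s(x)/(2k)$. Stars centred at $x$ then give $w^X_{k+1}(x)\ge(s(x)/2)^k/k!$, and we use $k\ge2$. Otherwise, $x$ belongs to a connected set of $k+1$ points, so $w_{k+1}^X(x)\ge(1+L)^{-dk}$.

Tile space, up to a null set, by open cubes $Q$ of side $r$, one of them centred at $0$. Let $\Lambda$ be the closed $3h$-neighbourhood of their boundaries. Let $Y$ consist of the points of $X\setminus\Lambda$ that are not bad.

Every cluster of $Y$ has at most $k$ points and lies in a single cube. A set of diameter at most $L$ contains at most $k$ points of $Y$. Consequently, for $R\ge1$ and $j\le k+1$,
$$\#(Y\cap B_R(z))\lesssim R^d,\qquad\sum_{y\in Y}g(z-y)\lesssim\log r,\qquad w_j^Y\lesssim(\log r)^{j-1}.\tag{4.2}$$
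For distinct clusters $C,C'$ of $Y$, put $\gamma(C,C')=\sum_{x\in C,\,y\in C'}g(x-y)$. Then
$$\sum_{C'\ne C}\gamma(C,C')\le k\delta.\tag{4.3}$$

### Step 2. Tree bounds inside a cube

For nonempty $S\subset Y\cap Q$ let
$$\Delta_S=\sum_{Z\subset S}(-1)^{\#(S\setminus Z)}T_Z.$$
Then $\Delta_S=\mathbf 1_{\mathcal B(S)}\Delta_S\mathbf 1_{\mathcal B(S)}$ and $T_Z=\sum_{\emptyset\ne S\subset Z}\Delta_S$. For $x\in Y\cap Q$ define
$$a_j(x)=\sum_{x\in S\subset Y\cap Q,\ \#S\ge j}\#S\,\|\Delta_S\|.$$
We claim that, for $\delta$ small independently of $L$,
$$a_1(x)\lesssim1\ \text{ uniformly in }L,\qquad a_j(x)\lesssim_L w_j^Y(x)\quad(1\le j\le k+1).\tag{4.4}$$

For $Z\subset Y\cap Q$, iterate (2.3) with the sets $D_C=\mathcal B(C)$. By (2.1), (4.3) and Schur's test, for small $\delta$ this gives the absolutely convergent expansion
$$T_Z=\sum_{n\ge0}(-1)^n\sum_{(C_0,\dots,C_n)}T_{Z\cap C_0}\Gamma T_{Z\cap C_1}\cdots\Gamma T_{Z\cap C_n}.$$
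The inner sum is over *walks*: sequences of clusters in $Q$ whose consecutive terms differ. Expand each $T_{Z\cap C_i}$. Uniqueness of Möbius inversion gives
$$\Delta_S=\sum_{n\ge0}(-1)^n\sum_{(C_0,\dots,C_n)}\ \sum_{\substack{\emptyset\ne S_i\subset C_i\\ \bigcup_i S_i=S}}\Delta_{S_0}\Gamma\Delta_{S_1}\cdots\Gamma\Delta_{S_n}.\tag{4.5}$$
Each cluster has at most $2^k$ subsets, each with $\|\Delta_{S_i}\|\lesssim1$, and $\#S\le k(n+1)$. So, with $c_0$ independent of $L$ and $\delta$,
$$a_j(x)\le\sum_{n\ge0}c_0^{n+1}\sum_{\text{walks}}\ \prod_{i=1}^n\gamma(C_{i-1},C_i).$$
Here the walks visit the cluster $E_0$ of $x$, and the union of their clusters has at least $j$ points.

Choose an index at which the walk visits $E_0$. Explore the walk from that index forwards, and then from that index backwards. *Mark* a step if it reaches a new cluster while the clusters already seen contain fewer than $j$ points. Let $E_1,\dots,E_b$ be the clusters reached by marked steps. Then $b\le j-1$ and
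$$\#(E_0\cup\dots\cup E_{b-1})<j\le\#(E_0\cup\dots\cup E_b).\tag{4.6}$$
The marked step reaching $E_i$ has weight at most $\max_{i'<i}\gamma(E_{i'},E_i)$.

There are at most $(n+1)2^n$ choices of the initial index and the marked positions. Fix these and the $E_i$. Sum over the endpoints of the unmarked steps in reverse order of exploration, using (4.3). This gives
$$a_j(x)\le\sum_{b=0}^{j-1}\Big(\sum_{n\ge b}(n+1)2^nc_0^{n+1}(k\delta)^{n-b}\Big)\sum_{E_1,\dots,E_b}\ \prod_{i=1}^b\max_{i'<i}\gamma(E_{i'},E_i),$$
where the $E_i$ are distinct and satisfy (4.6). Fix $\delta$ so that also $4c_0k\delta\le1$. The sum over $n$ is then bounded. For $j=1$ only $b=0$ occurs, which proves the first claim in (4.4).

For the second claim, join each $E_i$, $i\ge1$, to the union of the earlier clusters by an edge maximizing $g$. Inside each cluster, add a spanning tree with edges of length at most $L$. Remove leaves from $E_b$ until $j$ points remain in total, keeping its attachment point, or keeping $x$ if $b=0$. This is possible by (4.6).

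The resulting set $S$ contains $x$, and the product above is $\lesssim_LW(S)$. Since $S$ meets exactly the clusters $E_0,\dots,E_b$, it arises from at most $j!$ sequences. This proves (4.4).

### Step 3. Interactions between cubes

Let $G=\Gamma-\sum_Q\mathbf 1_Q\Gamma\mathbf 1_Q$ and $\hat\Delta_S=\sigma_h\Delta_S\sigma_h$. In Steps 3–6, $S$ ranges over nonempty subsets of $Y$ contained in a single cube. Define
$$m_j=h^{-d}\sum_{x\in Y}a_j(x)\mathbf 1_{B_{2h}(x)},\qquad\mathcal M=\sum_{j=1}^{k+1}\int m_j^{(k+1)/j}.$$
We have
$$|\langle f',\hat\Delta_Sf\rangle|\lesssim\|\Delta_S\|\,h^{-2d}\sum_{x,y\in S}\int_{B_{2h}(x)}|f'|\int_{B_{2h}(y)}|f|.$$
Therefore, with $c_1$ independent of $L$,
$$\sum_{\#S\ge j}t_S\hat\Delta_S\ \text{ is dominated by }c_1m_j\quad\text{whenever all }|t_S|\le1.\tag{4.7}$$

A ball of radius $2h$ contains $O((h/L)^d)$ points of $Y$. By (4.4), $m_1\lesssim L^{-d}$ with a constant independent of $L$. We now fix $L$ so large that also $c_1m_1\le\theta$. Note that $\int m_1^2\lesssim\int m_1\lesssim\#Y$.

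For each $Z\subset Y$, Lemmas 7 and 8 apply to the partition into cubes. They give
$$e'\cdot F(Z)e=\Phi(H_Z),\qquad H_Z=\sum_{S\subset Z}\hat\Delta_S.\tag{4.8}$$

### Step 4. The cost of the deleted points

We claim that, for every $X'\subset X$,
$$|F(X')-F(X'\cap Y)|\lesssim\mathcal M+\sum_{x\in X}w_{k+1}^X(x)+\#(X\cap\Lambda)(\log r)^2.\tag{4.9}$$
Put $Z=X'\cap Y$ and $v=v_{H_Z}$. By Lemma 5, it suffices to bound $\int_{\mathcal B(X\setminus Y)}|u_Z|^2$; the adjoint field is treated identically.

In each cube, $u_Z=(1-\Gamma T_{Z\cap Q})v$. Split $v=v'+v''$ with $v'=v\mathbf 1_{|v|\le2}$. Since $T_{Z\cap Q}$ is bounded and only sees values in $Q$, the contribution of $v''$ is at most a constant times
$$\int|v''|^2\lesssim\int|v-e|^{k+1}\lesssim\mathcal M .$$

For $v'$, (2.1) gives
$$\|\Gamma\Delta_Sv'\|_{L^2(B_1(x))}\lesssim(\#S)^{1/2}\|\Delta_S\|\sum_{y\in S}(1+|x-y|)^{-d}.$$
Sum over the sets $S$ in cubes meeting $B_1(x)$, and use $a_1\lesssim1$. The contribution of $v'$ to $\|u_Z\|_{L^2(B_1(x))}$ is then $\lesssim1+\sum_{y\in Y}g(x-y)$. This is both $\lesssim1+s(x)$ and $\lesssim\log r$. Use the first bound and (4.1) for bad points, and the second for points in $\Lambda$. This proves (4.9).

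### Step 5. Averaging over the thinning

Let $Z=Y^p$, and put
$$\bar H=\mathbb E_pH_Z=\sum_Sp^{\#S}\hat\Delta_S,\qquad \bar v=v_{\bar H}.$$
Since $\bar v$ does not depend on the thinning, (2.7) gives
$$\mathbb E_p\Phi(H_Z)-\Phi(\bar H)=\mathbb E_p\langle v_{H_Z}^*-e',(H_Z-\bar H)\bar v\rangle.$$
By (2.5), both $\|v_{H_Z}^*-e'\|_2^2$ and $\|\bar v-e\|_2^2$ are $\lesssim\#Y$.

For $S\subset Q$, Young's and the Cauchy–Schwarz inequalities give
$$\|\sigma_h\mathbf 1_{\mathcal B(S)}\|\lesssim(\#S)^{1/2}h^{-d/2},\qquad\|\sigma_h\bar v\|_{L^2(\mathcal B(S))}\lesssim(\#S)^{1/2}\big(1+h^{-d/2}\|\bar v-e\|_{L^2(Q)}\big).$$
So adding or removing one point $x\in Y\cap Q$ changes $H_Z\bar v$ in $L^2$ by at most
$$\sum_{S\ni x}\|\hat\Delta_S\bar v\|_2\lesssim h^{-d/2}+h^{-d}\|\bar v-e\|_{L^2(Q)}.$$

The variance of a Hilbert-valued function of independent variables is at most the sum of the squares of its maximal one-variable changes, by orthogonality of martingale differences. Since $\#(Y\cap Q)\lesssim r^d$, we get
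$$\mathbb E_p\|(H_Z-\bar H)\bar v\|_2^2\lesssim h^{-d}\#Y+r^dh^{-2d}\|\bar v-e\|_2^2\lesssim r^dh^{-2d}\,\#Y.$$
Consequently,
$$|\mathbb E_p\Phi(H_Z)-\Phi(\bar H)|\lesssim r^{d/2}h^{-d}\,\#Y\le\varepsilon^{k+1}\#X.\tag{4.10}$$

### Step 6. Extracting the polynomial

Write $\bar H=\sum_{j=1}^{k+1}H^{(j)}$. For $j\le k$, the operator $H^{(j)}$ collects the terms with $\#S=j$, and $H^{(k+1)}$ collects the rest. By (4.7), $H^{(j)}$ is dominated by $c_1m_i$ for every $i\le j$.

By (2.6), up to $O(\mathcal M)$, the quantity $\Phi(\bar H)$ is a signed sum of the finitely many terms
$$\langle e',H^{(j_0)}GH^{(j_1)}\cdots GH^{(j_n)}e\rangle,\qquad n\le k-1.$$
If $\sum_aj_a\le k$, the term is a monomial in $p$ of that degree.

Otherwise, choose integers $1\le i_a\le j_a$ with $\sum_ai_a=k+1$. Apply (2.4) from right to left, passing from $L^\infty$ to $L^1$. Each $G$ acts at an exponent strictly between $1$ and $\infty$. The term is therefore
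$$\lesssim\prod_a\|m_{i_a}\|_{(k+1)/i_a}\le\prod_a\mathcal M^{i_a/(k+1)}=\mathcal M.$$

Combining this with (4.8)–(4.10), the function $p\mapsto\mathbb E_pF(X^p)$ is uniformly within $O(\mathcal E)$ of a polynomial of degree at most $k$, where
$$\mathcal E=\mathcal M+\sum_{x\in X}w_{k+1}^X(x)+\#(X\cap\Lambda)(\log r)^2+\varepsilon^{k+1}\#X.$$
At the cost of a constant, we may take this polynomial to be the Lagrange interpolant at $0,\frac1k,\dots,1$. Interpolation commutes with expectation. It remains to prove $\mathbb E\mathcal E\lesssim N^d\eta(\varepsilon)$.

### Step 7. Taking expectations

The counting rule gives, for $j\le k+1$,
$$\mathbb E\int m_j\lesssim\mathbb E\sum_{x\in X}w_j^X(x)\lesssim N^d\vartheta_j,\qquad\vartheta_j:=\varepsilon^j(\log r)^{j-1}.\tag{4.11}$$
Also $|\Lambda\cap B_N|\lesssim N^dh/r=N^d\varepsilon^{k+1}$ for every $N$, the intersection being empty if $N<r/4$. Since $\log r\simeq|\log\varepsilon|$ and $k\ge2$, this controls every part of $\mathcal E$ except the terms $j\le k$ of $\mathcal M$.

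Fix $j\le k$, and put $q=(k+1)/j$ and $n=\lceil q\rceil$. Then $nj\le2k$. By (4.4),
$$\int m_j^n\lesssim h^{-d(n-1)}\sum_{\substack{x_1,\dots,x_n\in Y\\|x_i-x_1|\le4h}}\ \sum_{\substack{x_i\in S_i\subset Y\\ \#S_i=j}}\ \prod_{i=1}^nW(S_i).$$

If the $S_i$ are pairwise disjoint, they involve $nj$ distinct points. Their trees, joined by the edges $\{x_1,x_i\}$, form a single tree. The counting rule bounds the expected contribution of these terms by a constant times
$$N^d\lambda_{nj}(\log r)^{n(j-1)}\le N^d\vartheta_j^n.$$

Otherwise some $S_i$ with $i\ne1$ meets another of the sets. Sum first over $(x_i,S_i)$, rooting $S_i$ at a common point. By (4.2), this costs $O((\log r)^{j-1})$, with no factor $h^d$. Bound the other sums by (4.2) as well. These terms contribute
$$\lesssim N^dh^{-d}(\log r)^{n(j-1)}\le N^d\vartheta_j^n,$$
since $h^{-d}\le\varepsilon^{2k}$.

Thus $\mathbb E\int m_j^n\lesssim N^d\vartheta_j^n$. Using $m_j^q\le\vartheta_j^{q-1}m_j+\vartheta_j^{q-n}m_j^n$ and (4.11), we conclude that
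$$\mathbb E\int m_j^q\lesssim N^d\vartheta_j^q=N^d\varepsilon^{k+1}(\log r)^{k+1-q}\lesssim N^d\eta(\varepsilon).$$
This proves Proposition 9. ∎

## 5. Proof of Theorem 1

The case $k=1$ was treated in Section 3. Let $k\ge2$ and fix $N\ge\ell$.

**Iteration.** For $0<t\le1$, the thinned process $\mathcal P^t$ is jointly stationary with $A_2$, admits the same $\ell$, and has intensities $t^j\lambda_j$. Proposition 9 applied to it gives a polynomial $P_t$ of degree at most $k$ with
$$\sup_{[0,t]}|\Psi_N-P_t|\lesssim\eta(t\varepsilon)\lesssim t^{k+1}(1+|\log t|)^k\eta(\varepsilon).$$
Compare $P_t$ and $P_{t/2}$ on $[0,t/2]$. By scaling and equivalence of norms on polynomials, their coefficients of degree $j$ differ by
$$\lesssim t^{k+1-j}(1+|\log t|)^k\eta(\varepsilon).$$
For $j\le k$ this is summable over dyadic $t$. So $P_{2^{-n}}$ converges to a polynomial $P_0$. Summing the tails gives, uniformly in $N$,
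$$|\Psi_N(p)-P_0(p)|\lesssim p^{k+1}(1+|\log p|)^k\eta(\varepsilon),\qquad0<p\le1.\tag{5.1}$$

**Identification of $P_0$.** For finite $Z$, the difference
$$F(Z)-\sum_{S\subset Z,\ \#S\le k}U(S)$$
vanishes if $\#Z\le k$. Otherwise, by (2.2), it is $\lesssim(\#Z)^k\lesssim\binom{\#Z}{k+1}$. Taking $Z=X_N^p$ gives
$$\Big|\Psi_N(p)-\sum_{j=1}^kp^jb_{j,N}\Big|\lesssim p^{k+1}\,|B_N|^{-1}\,\mathbb E\binom{\#X_N}{k+1}.$$
The expectation is finite for fixed $N$. Comparing with (5.1) as $p\to0$ shows that $P_0(p)=\sum_{j=1}^kp^jb_{j,N}$.

**The limit $N\to\infty$.** By Lemma 6 applied to $\mathcal P^p$, the uniformly bounded functions $\Psi_N$ converge pointwise to a function $\Psi$ with $\Psi(1)=\mathbb E\,\mathcal C(\bar A)$. By (5.1), the $b_{j,N}$ are bounded in $N$, and every subsequential limit $(b_j)$ satisfies
$$\Big|\Psi(p)-\sum_{j=1}^kp^jb_j\Big|\lesssim p^{k+1}(1+|\log p|)^k\eta(\varepsilon).$$
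The right side is $o(p^k)$, so this determines $b_1,\dots,b_k$ uniquely. Hence the full limits exist. Setting $p=1$ proves the theorem. ∎

## 6. Proof of Theorem 2

Here $M_x=\mathsf mI$ with $\mathsf m\ne0$. Choose a small spherical cap $\mathcal K$ such that $J=\int_{\mathcal K}K\,dS\ne0$. Since $J$ is symmetric, $J^k\ne0$.

**The process.** For small $\epsilon$, put $R=\epsilon^{-1/(2kd)}$ and
$$\Omega_i=\{z:\ R^{2i-1}<|z|<R^{2i},\ z/|z|\in\mathcal K\},\qquad\Omega=\Omega_1\times\dots\times\Omega_k.$$
For $s\in[1,2]$, let $\mathcal P_s$ be the union of two independent families of groups:

* singletons forming a Poisson process of intensity $s\epsilon$;
* groups $\{x,x+z_1,\dots,x+z_k\}$, where $(x,z)$ runs over a Poisson process on $\mathbb R^d\times\Omega$ of intensity $s\epsilon^{k+1}$.

This process is stationary and has finite range of dependence, so it is ergodic. We take $\ell=1$. By the Mecke formula, its $j$-point density is
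$$f_j=\sum_{\pi}s^{\#\pi}\prod_{I\in\pi}\zeta_{\#I}(x_I).$$
Here $\pi$ runs over partitions of $\{1,\dots,j\}$, and $\zeta_i$ is the density, for $s=1$, of ordered $i$-tuples from a single group. For $i\le k+1$,
$$\zeta_i\lesssim\epsilon^{k+1}R^{2kd(k+1-i)}=\epsilon^i,$$
and $\zeta_i=0$ for $i>k+1$. Hence $\lambda\simeq\epsilon$ and $\lambda_j\lesssim\epsilon^j$ for $j\le2k+2$.

By Theorem 1 at order $k+1$, it suffices to find $s\in[1,2]$ with $|b_{k+1}|\ge c\,\epsilon^{k+1}|\log\epsilon|^k$.

Each $b_{k+1,N}$ is a polynomial in $s$ of degree at most $k+1$, so the limit $b_{k+1}$ is one too. Its linear coefficient comes from the one-block partition and equals
$$\mathfrak b=\epsilon^{k+1}\int_\Omega U(\{0,z_1,\dots,z_k\})\,dz.$$
By equivalence of norms, $\max_{s\in[1,2]}|b_{k+1}|\gtrsim|\mathfrak b|$.

**Evaluation of $\mathfrak b$.** Put $z_0=0$ and $\Pi=\prod_{i=1}^k|z_i|^{-d}$. For $i>i'$ we have $|z_{i'}|\le|z_i|/R$, so $|z_i-z_{i'}|\simeq|z_i|\ge R$. For large $R$, expansion (4.5) therefore applies with singleton clusters. It expresses $U(\{z_0,\dots,z_k\})$ as a sum over walks visiting all these points.

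Each such walk contains a spanning tree. Root it at $z_0$. The edge from $z_i$ to its parent has weight $\lesssim|z_i|^{-d}$, with an extra factor $R^{-d}$ if the parent has a larger index. Every further step has weight $\lesssim R^{-d}$.

Thus, up to $O(R^{-d}\Pi)$, only walks with exactly $k$ steps contribute, and only those whose indices increase away from $z_0$ on both sides. There are $2^k$ of them, since each $z_i$ with $i\ge1$ may be placed on either side of $z_0$.

In such a walk, the kernel of $\Gamma$ between the ball at $z_i$ and its parent's ball is $K(z_i)+O(R^{-1}|z_i|^{-d})$. The walk therefore contributes $(-1)^k\mathsf m^{k+1}$ times the product of $K(z_1),\dots,K(z_k)$ in some order, up to $O(R^{-1}\Pi)$. Since $\int_{\Omega_i}K=J\log R$ for every $i$,
$$\mathfrak b=\epsilon^{k+1}(\log R)^k\big((-2)^k\mathsf m^{k+1}J^k+O(R^{-1})\big).$$
As $\log R\simeq|\log\epsilon|$, Theorem 2 follows. ∎
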